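\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\V}{\mathcal V}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{{\bar\varepsilon}}

\begin{document}

\title[Simple quotients of Leavitt algebras]{Finitely presented simple quotients of Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a field $K$ and integers $2\le m<n$, we construct an explicit finitely presented simple $K$-algebra which is a domain and has the same module type as the Leavitt algebra $L_K(m,n)$. Its ring of $k\times k$ matrices is directly finite exactly when $k<m$. We show that it is a quotient of $L_K(m,n)$. Thus finitely many additional relations make $L_K(m,n)$ simple, without changing its type and without creating zero divisors. This gives a counterpart, for every module type, of Leavitt's theorem that $L_K(1,n)$ is simple.

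The algebra comes from an algebraic correspondence whose generic orbits are trees. These trees carry irreducible representations of $L_K(m,n)$ which do not arise from representation graphs. We also prove that no irreducible representation of $L_K(m,n)$ is finitely presented.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Leavitt \cite{L1} determined the ways in which a ring can fail to have invariant basis number. If a nonzero ring $R$ fails to have it, there are unique integers $1\le m<n$ such that, for $k\ne l$,
\begin{equation}\label{eq:type}
R^k\cong R^l\quad\Longleftrightarrow\quad k,l\ge m\ \text{ and }\ k\equiv l \pmod{n-m},
\end{equation}
and $R$ is said to have \emph{type} $(m,n-m)$. Each type is realised by the \emph{Leavitt algebra} $L_K(m,n)$. It is generated over a field $K$ by the entries of an $m\times n$ matrix $(x_{ij})$ and an $n\times m$ matrix $(y_{ji})$, subject to the condition that the two matrices are mutually inverse. In \cite{L2} Leavitt proved that $L_K(1,n)$ is simple, so every type $(1,k)$ is the type of a finitely presented simple algebra. For $m\ge2$ the algebra $L_K(m,n)$ is a domain \cite{L1,Co}, but it is not simple: it admits a homomorphism to $L_K(1,n-m+1)$ which kills some of the generators.

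The algebras $L_K(1,n)$ have grown into the theory of Leavitt path algebras \cite{AAS}, and the remaining Leavitt algebras are covered by the algebras of weighted graphs \cite{H} and of separated graphs \cite{AG}. Weighted graphs do not supply simple algebras of the higher types. Indeed, Hazrat and Preusser \cite{HP} showed that a simple weighted Leavitt path algebra is an ordinary Leavitt path algebra, and a simple unital Leavitt path algebra is a matrix algebra or is purely infinite \cite{AAS}. The usual way to obtain simplicity while keeping control of projective modules is an infinite iteration, for instance of the universal constructions of Bergman \cite{B1,B2}. R\o rdam's simple $C^*$-algebra with a finite and an infinite projection \cite{Ro} is likewise an inductive limit. Such procedures do not provide a finite presentation, and we know of no earlier finitely presented simple ring of type $(m,k)$ with $m\ge2$.

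There is a similar gap in representation theory. Chen \cite{C} attached simple modules to the infinite paths of a graph. Ara and Brustenga \cite{AB} and Ara and Rangaswamy \cite{ARa} described the finitely presented simple modules over Leavitt path algebras, and $L_K(1,n)$ has many of them. For $m\ge2$, Hazrat, Preusser and Shchegolev \cite{HPS} constructed simple $L_K(m,n)$-modules $V_F$ from representation graphs $F$, on whose vertices the generators act by partial bijections. This leaves open whether an irreducible representation of $L_K(m,n)$, or its annihilator, can be described by finitely many relations.

In this paper we settle these matters for all $2\le m<n$ and all fields $K$. We write down a finitely presented algebra $R_K(m,n)$ and prove that it is a \emph{simple domain of type $(m,n-m)$} (Theorem~\ref{thm:main}). In particular it is a finitely presented simple ring which is directly finite but not stably finite. We then show that $R_K(m,n)$ is the quotient of $L_K(m,n)$ by a finitely generated maximal ideal (Theorem~\ref{thm:quot}). Its simple modules are therefore irreducible representations of $L_K(m,n)$, and none of them has the form $V_F$ (Theorem~\ref{thm:irr}). For one-sided ideals the answer is the opposite: $L_K(m,n)$ has no finitely presented simple module (Theorem~\ref{thm:nofp}).

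To see the idea, take $(m,n)=(2,3)$. Let $s$ be an operator on a vector space $V$. Adjoining to $s$ a root $z$ of $z^2+z=s$ gives an operator on $V^2$, and adjoining a root of $z^3+z=s$ gives an operator on $V^3$. We ask for an isomorphism $V^2\cong V^3$ which intertwines these two operators. The eigenvalues of $s$ then form the vertices of a graph, with an edge $e$ from $\zeta^2+\zeta$ to $\zeta^3+\zeta$ for every scalar $\zeta$. A generic vertex emits two such edges and receives three. Since $2\ne3$, no finite set of eigenvalues, counted with multiplicities, can be closed under this relation, and this is the source of simplicity. We add a coordinate in $\SL_2$ and a second family of edges $f$, chosen so that the component of a generic vertex $P$ is a Zariski dense tree:
\[
\xymatrix@R=16pt@C=36pt{
\bullet\ar[dr]^{e} & \bullet\ar[d]^{f} & \bullet\\
\bullet\ar[r]^(.4){e} & P\ar[ur]_{e}\ar[dr]^{e}\ar[d]^{f} & \\
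\bullet\ar[ur]_{e} & \bullet & \bullet}
\]
The type is preserved because, over the function field, the intertwining condition becomes an amalgamation over a field, to which Bergman's theorems apply.

Several ingredients have predecessors. Our correspondence is a connected, algebraic analogue of the $(m,n)$-dynamical systems of Ara, Exel and Katsura \cite{AEK} (see also \cite{AE}). Purely infinite algebras attached to continuous correspondences occur in the work of Katsura \cite{Ka}. Deducing simplicity from minimality and topological freeness is a familiar pattern for crossed products \cite{AS}. The computation in $\SL_2$ is a ping-pong argument of the kind associated with Nagao's theorem \cite{Se}.

Section~\ref{sec:graph} introduces the correspondence and its graph. In Section~\ref{sec:alg} we define $R_K(m,n)$, represent it on trees, and prove the main theorem. Section~\ref{sec:irr} contains the results on $L_K(m,n)$.

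Throughout, $K$ is a field and $2\le m<n$. Algebras and their homomorphisms are unital, and modules are right modules. We write $\V(R)$ for the monoid of isomorphism classes of finitely generated projective $R$-modules. A ring is \emph{directly finite} if $ab=1$ implies $ba=1$ in it.

\section{Correspondences and their graphs}\label{sec:graph}

\subsection{Four covering maps}
Let $A=K[g_{11},g_{12},g_{21},g_{22}]/(\det g-1)$ be the coordinate ring of $\SL_2$, where $g=(g_{ij})$. Put
\[
C=A[s],\qquad B=A[z],\qquad
u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
w=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Both $B$ and $C$ are domains. Let $\Sigma=\{e,\bar e,f,\bar f\}$, with the evident involution $\ep\mapsto\eb$. To each $\ep\in\Sigma$ we attach a monic polynomial $p_\ep\in K[z]$ of degree $d_\ep$, a polynomial $h_\ep\in K[z]$, and a matrix $\gamma_\ep\in\SL_2(K[z])$:
\[
\begin{array}{c|cccc}
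\ep & e & \bar e & f & \bar f\\ \hline
p_\ep & z^m+z & z^n+z & z & z\\
d_\ep & m & n & 1 & 1\\
h_\ep & z\,p_e & z\,p_{\bar e} & 0 & z\\
\gamma_\ep & u(-h_e) & w\,u(-h_{\bar e}) & u(-h_f) & w\,u(-h_{\bar f})
\end{array}
\]
Since $w^{-1}=-w$, for every $\ep$ we have
\begin{equation}\label{eq:hol}
\gamma_\ep^{-1}\gamma_\eb=\pm\,u(h_\ep)\,w\,u(-h_\eb).
\end{equation}
Define $K$-algebra homomorphisms
\[
\sigma_\ep:C\longrightarrow B,\qquad s\longmapsto p_\ep,\quad g\longmapsto g\gamma_\ep .
\]
The substitution $g\mapsto g\gamma_\ep$ is a $K[z]$-automorphism of $B$. Hence $\sigma_\ep$ extends to an isomorphism
\begin{equation}\label{eq:root}
C[z]/(p_\ep(z)-s)\cong B,
\end{equation}
and $B$ is a free module over $\sigma_\ep(C)$ with basis $1,z,\dots,z^{d_\ep-1}$. Define $\lambda_\ep:B\to C$ by $\lambda_\ep\big(\sum_{i<d_\ep}\sigma_\ep(c_i)z^i\big)=c_{d_\ep-1}$. Note that $\lambda_\ep(K[z])\subseteq K[s]$. Define polynomials $p_{\ep,i}\in K[z]$ by
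\[
\kappa_\ep(z,z'):=\frac{p_\ep(z)-p_\ep(z')}{z-z'}=\sum_{i<d_\ep}z^i\,p_{\ep,i}(z').
\]
We write $B\otimes_\ep B$ for the tensor product over $C$ formed with $\sigma_\ep$ on both sides, and regard $\kappa_\ep=\sum_i z^i\otimes p_{\ep,i}$ as an element of it. The following facts are classical.

\begin{lemma}\label{lem:dual}
Let $\ep\in\Sigma$ and $b\in B$.
\begin{enumerate}[\upshape(i)]
\item $\lambda_\ep(z^jp_{\ep,i})=\delta_{ij}$ for $0\le i,j<d_\ep$, and hence $b=\sum_i z^i\,\sigma_\ep\big(\lambda_\ep(b\,p_{\ep,i})\big)$.
\item $\kappa_\ep=\sum_i p_{\ep,i}\otimes z^i$ and $(b\otimes1)\kappa_\ep=(1\otimes b)\kappa_\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $d=d_\ep$ and $p_\ep=\sum_k a_kz^k$, so that $p_{\ep,i}=\sum_{k>i}a_kz^{k-1-i}$. If $j\le i$, then $z^jp_{\ep,i}$ is monic of degree $d-1-i+j$. If $j>i$, then $z^jp_{\ep,i}=z^{j-i-1}\big(\sigma_\ep(s)-\sum_{k\le i}a_kz^k\big)$, which involves only $1,\dots,z^{d-2}$.

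(ii) The polynomial $\kappa_\ep(z,z')$ is symmetric. Moreover $(z\otimes1-1\otimes z)\kappa_\ep=p_\ep\otimes1-1\otimes p_\ep=0$, and $z$ generates $B$ over $\sigma_\ep(C)$.
\end{proof}

\subsection{The graph of the correspondence}\label{sub:graph}
Let $\Omega$ be an algebraically closed extension of $K$, equipped with a non-archimedean absolute value $|\cdot|$ which is trivial on the prime field.

\begin{definition}
The graph $\Gamma$ has as vertices the $K$-algebra homomorphisms $P:C\to\Omega$. Its edges are the pairs $(\ep,Z)$, where $\ep\in\Sigma$ and $Z:B\to\Omega$ is a $K$-algebra homomorphism. Such an edge has \emph{type} $\ep$, source $Z\sigma_\ep$, range $Z\sigma_\eb$, \emph{reverse} $(\eb,Z)$ and \emph{label} $Z(h_\ep)$. A path is \emph{reduced} if no edge in it is immediately followed by its reverse.
\end{definition}

We identify a vertex $P$ with the pair $(a,\eta)=(P(s),P(g))\in\Omega\times\SL_2(\Omega)$. By \eqref{eq:root}, the edges of type $\ep$ with source $(a,\eta)$ correspond to the roots $\zeta=Z(z)$ of $p_\ep(\zeta)=a$. The range of such an edge is
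\[
\big(p_\eb(\zeta),\ \eta\,\gamma_\ep(\zeta)^{-1}\gamma_\eb(\zeta)\big).
\]
Thus a path starting at $(a,\eta)$ is given by a sequence $(\ep_1,\zeta_1),\dots,(\ep_\ell,\zeta_\ell)$, and the sequences that occur do not depend on $\eta$. The path is reduced if and only if $(\ep_{k+1},\zeta_{k+1})\ne(\eb_k,\zeta_k)$ for all $k$. It multiplies $\eta$ on the right by its \emph{holonomy}
\[
\gamma_{\ep_1}(\zeta_1)^{-1}\gamma_{\eb_1}(\zeta_1)\cdots\gamma_{\ep_\ell}(\zeta_\ell)^{-1}\gamma_{\eb_\ell}(\zeta_\ell).
\]
We call the vertex $(a,\eta)$ \emph{large} if $|a|>1$.

\begin{lemma}\label{lem:label}
Let $(a,\eta)$ be a large vertex. Then each polynomial $p_\ep-a$ has $d_\ep$ distinct roots, and all neighbours of $(a,\eta)$ are large. The labels of two distinct edges with source $(a,\eta)$ differ by an element of absolute value greater than $1$.
\end{lemma}

\begin{proof}
Let $d\in\{m,n\}$ and $\zeta^d+\zeta=a$. Then $|\zeta|=|a|^{1/d}>1$, so the neighbours are large. Since $|d|\in\{0,1\}$, we have $|d\zeta^{d-1}+1|\ge1$, so the roots are simple. The element $d\zeta^{d-1}+1$ is the product of the $d-1$ differences $\zeta-\zeta'$, where $\zeta'$ runs over the other roots. Each of these has absolute value at most $|\zeta|$. Therefore $|\zeta-\zeta'|\ge|\zeta|^{2-d}$, and the labels $a\zeta$ and $a\zeta'$ satisfy $|a\zeta-a\zeta'|\ge|\zeta|^2>1$.

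The labels of edges of types $e,\bar e,f,\bar f$ have absolute values $|a|^{1+1/m}$, $|a|^{1+1/n}$, $0$ and $|a|$, respectively. These four numbers are distinct and the nonzero ones exceed $1$, which deals with edges of different types.
\end{proof}

\begin{proposition}\label{prop:tree}
A nonempty reduced path starting at a large vertex has holonomy different from $1$. Consequently the connected component of a large vertex is a tree.
\end{proposition}

\begin{proof}
By \eqref{eq:hol}, the holonomy of a reduced path of length $\ell\ge1$ is
\[
\pm\,u(b_0)\,w\,u(b_1)\,w\cdots u(b_{\ell-1})\,w\,u(b_\ell).
\]
For $0<k<\ell$, the element $b_k$ is the label of the $(k+1)$-st edge minus the label of the reverse of the $k$-th edge. These are distinct edges with the same source, so $|b_k|>1$ by Lemma~\ref{lem:label}.

Apply the product to the column $(1,0)^T$. The factor $w\,u(b_\ell)$ sends it to $(0,1)^T$. If $|\alpha|<|\beta|$ and $|b|>1$, then $w\,u(b)(\alpha,\beta)^T=(-\beta,\alpha+b\beta)^T$ and $|\beta|<|\alpha+b\beta|$. So the second coordinate is still nonzero after all the factors $w\,u(b_k)$ have been applied, and $u(b_0)$ does not change it. Hence the holonomy is not $1$, and the path is not closed.
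\end{proof}

\begin{lemma}\label{lem:dense}
Let $\mathcal Z$ be a union of connected components of $\Gamma$, and let $a\in\Omega$ with $|a|>1$. If the set $\mathcal Z_a=\{\eta\mid(a,\eta)\in\mathcal Z\}$ is Zariski closed, then it is empty or equal to $\SL_2(\Omega)$.
\end{lemma}

\begin{proof}
Choose $\zeta$ with $p_e(\zeta)=a$. Let $\eta_1$ and $\eta_2$ be the holonomies of the sequences
\[
(f,a)\qquad\text{and}\qquad (e,\zeta),\ (f,p_{\bar e}(\zeta)),\ (\bar e,\zeta).
\]
Both sequences return to the first coordinate $a$. Hence $\eta_1$ and $\eta_2$ lie in the closed subgroup $H=\{\eta\mid \mathcal Z_a\eta=\mathcal Z_a\}$.

The power $\eta_2^k$ is the holonomy of the path which follows $(e,\zeta)$, then $|k|$ edges all of type $f$ or all of type $\bar f$, and then $(\bar e,\zeta)$. So every nonempty reduced word in $\eta_1,\eta_2$ is the holonomy of a nonempty reduced path. By Proposition~\ref{prop:tree}, $H$ contains a free group of rank two. A proper closed subgroup of $\SL_2(\Omega)$ has dimension at most two, and so has a solvable subgroup of finite index. Therefore $H=\SL_2(\Omega)$.
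\end{proof}

\section{The algebras \texorpdfstring{$R_K(m,n)$}{R(m,n)} and their representations}\label{sec:alg}

\begin{definition}\label{def:R}
The $K$-algebra $R=R_K(m,n)$ is generated by a homomorphic image of the algebra $C$ and by the images of four $K$-linear maps $x_\ep:B\to R$, $\ep\in\Sigma$, subject to the relations
\begin{align}
x_\ep\big(\sigma_\ep(c)\,b\,\sigma_\eb(c')\big)&=c\,x_\ep(b)\,c' &&(b\in B,\ c,c'\in C),\tag{R1}\\
\sum_{i<d_\ep}x_\eb(bz^i)\,x_\ep(p_{\ep,i})&=\lambda_\eb(b) &&(b\in B).\tag{R2}
\end{align}
\end{definition}

By (R1) there is a well-defined map $B\otimes_\ep B\to R$, $b\otimes b'\mapsto x_\eb(b)x_\ep(b')$. By (R2) and Lemma~\ref{lem:dual}(ii), it satisfies
\begin{equation}\label{eq:cas}
(b\otimes b')\kappa_\ep\longmapsto\lambda_\eb(bb').
\end{equation}

\begin{lemma}\label{lem:fp}
The algebra $R$ is finitely presented. The matrices
\[
X=\big(x_e(z^{i+j})\big)_{0\le i<m,\ 0\le j<n},\qquad
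Y=\big(x_{\bar e}(p_{\bar e,j}\,p_{e,i})\big)_{0\le j<n,\ 0\le i<m}
\]
satisfy $XY=I_m$ and $YX=I_n$.
\end{lemma}

\begin{proof}
Take the five generators of $C$ with their finitely many relations, together with the $m+n+2$ elements $x_\ep(z^i)$, $0\le i<d_\ep$. Extend $x_\ep$ to $B$ by $x_\ep\big(\sum_i\sigma_\ep(c_i)z^i\big)=\sum_ic_i\,x_\ep(z^i)$. Then (R1) follows from its instances with $c=1$, with $b=z^i$ for $i<d_\ep$, and with $c'$ one of the five generators. Both sides of (R2) are left $C$-linear in $b$ with respect to $\sigma_\eb$, so (R2) follows from its instances $b=z^j$, $j<d_\eb$.

By \eqref{eq:cas} and Lemma~\ref{lem:dual}, we have $(XY)_{ik}=\lambda_e(z^ip_{e,k})=\delta_{ik}$ and $(YX)_{jl}=\lambda_{\bar e}(p_{\bar e,j}z^l)=\delta_{jl}$.
\end{proof}

\begin{example}
Let $(m,n)=(2,3)$, and put $x_0=x_e(1)$ and $x_1=x_e(z)$. Since $z^2=\sigma_e(s)-z$ and $z^3=\sigma_{\bar e}(s)-z$, the invertible matrix of Lemma~\ref{lem:fp} is
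\[
X=\begin{pmatrix}x_0&x_1&sx_0-x_1\\ x_1&sx_0-x_1&x_0s-x_1\end{pmatrix}.
\]
\end{example}

\subsection{Representations on trees}
Let $\Omega$ and $\Gamma$ be as in \S\ref{sub:graph}, and let $T$ be the component of a large vertex. Let $V_T$ be the $\Omega$-vector space with basis the vertices of $T$. For a vertex $P$ of $T$ set
\begin{equation}\label{eq:act}
P\cdot c=P(c)\,P,\qquad
P\cdot x_\ep(b)=\sum_{Z\,:\,Z\sigma_\ep=P}\frac{Z(b)}{Z(p_\ep')}\ Z\sigma_\eb .
\end{equation}
Here $p_\ep'$ is the derivative of $p_\ep$, and the denominators are nonzero by Lemma~\ref{lem:label}.

\begin{lemma}\label{lem:mod}
The formulas \eqref{eq:act} make $V_T$ a simple $R\otimes_K\Omega$-module.
\end{lemma}

\begin{proof}
Relation (R1) is clear. Applying the left side of (R2) to $P$ gives
\[
\sum_{Z\,:\,Z\sigma_\eb=P}\ \ \sum_{Z'\,:\,Z'\sigma_\ep=Z\sigma_\ep}
\frac{Z(b)\,\kappa_\ep\big(Z(z),Z'(z)\big)}{Z(p'_\eb)\,Z'(p'_\ep)}\ Z'\sigma_\eb .
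\]
The value of $\kappa_\ep$ here is $0$ if $Z'\ne Z$, and it is $Z(p_\ep')$ if $Z'=Z$. So the sum equals $\big(\sum_Z Z(b)/Z(p_\eb')\big)P$. By Lagrange interpolation, the sum of $\zeta^i/p'_\eb(\zeta)$ over the roots $\zeta$ of $p_\eb-P(s)$ is $1$ for $i=d_\eb-1$, and is $0$ for $0\le i<d_\eb-1$. Hence the coefficient of $P$ is $P(\lambda_\eb(b))$, as required.

Distinct vertices are distinct characters of $C$, so every submodule is spanned by vertices. Since $T$ is a tree, every neighbour of $P$ occurs with nonzero coefficient in one of the vectors $P\cdot x_\ep(1)$. As $T$ is connected, $V_T$ is simple.
\end{proof}

We next filter $R$ by the length of paths. For a nonempty word $W=\ep_1\dots\ep_\ell$ over $\Sigma$, let
\[
B_W=B\otimes_C\cdots\otimes_CB\qquad(\ell\text{ factors}),
\]
where the $k$-th tensor sign is formed with $\sigma_{\eb_k}$ on its left and $\sigma_{\ep_{k+1}}$ on its right. This is a commutative ring, and its homomorphisms to $\Omega$ are the paths of type $W$ in $\Gamma$. It is a $C$-bimodule through $\sigma_{\ep_1}$ on the first factor and $\sigma_{\eb_\ell}$ on the last. By (R1) there is a bimodule map
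\[
x_W:B_W\longrightarrow R,\qquad b_1\otimes\dots\otimes b_\ell\longmapsto x_{\ep_1}(b_1)\cdots x_{\ep_\ell}(b_\ell).
\]
Let $R_0$ be the image of $C$, and put $R_\ell=R_0+\sum_{|W|\le\ell}x_W(B_W)$. Then $R=\bigcup_\ell R_\ell$. Let $D_W$ be the quotient of the ring $B_W$ by the elements $\kappa_{\ep_{k+1}}$, placed in the factors $k$ and $k+1$, for all $k$ such that $\ep_{k+1}=\eb_k$.

\begin{lemma}\label{lem:filt}
\begin{enumerate}[\upshape(i)]
\item For $\ell\ge1$, the maps $x_W$ induce a surjective bimodule map $\bigoplus_{|W|=\ell}D_W\to R_\ell/R_{\ell-1}$.
\item $D_W$ is a free left $C$-module of finite rank, possibly zero.
\item Let $P$ be a large vertex. The homomorphisms $D_W\to\Omega$ which restrict to $P$ on the left copy of $C$ are the reduced paths of type $W$ starting at $P$. Their number is the rank of $D_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:cas} and (R1), the map $x_W$ sends the kernel of $B_W\to D_W$ into $R_{\ell-2}$. This proves (i).

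Let $z_k$ denote $z$ in the $k$-th factor. By \eqref{eq:root}, the ring $B_W$ is obtained from $C$ by adjoining $z_1,\dots,z_\ell$ in turn, where $z_k$ is a root of a monic polynomial of degree $d_{\ep_k}$. If $\ep_k=\eb_{k-1}$, this polynomial is $(z_k-z_{k-1})\kappa_{\ep_k}(z_{k-1},z_k)$. Passing to $D_W$ replaces it by $\kappa_{\ep_k}(z_{k-1},z_k)$, which is monic of degree $d_{\ep_k}-1$ in $z_k$. This proves (ii). Over a large vertex all these polynomials have simple roots, and the replacement removes exactly the root which corresponds to backtracking. This proves (iii).
\end{proof}

For the rest of this section, let $\Omega$ be an algebraic closure of the field of fractions of $C$. We extend to $\Omega$ the absolute value on $K(s)$ which is trivial on $K$ and has $|s|=2$. The inclusion $P_0:C\to\Omega$ is then a large vertex, and $T$ denotes its component.

\begin{proposition}\label{prop:faith}
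The map $C\to R$ is injective, and $P_0\cdot r\ne0$ in $V_T$ for every nonzero $r\in R$.
\end{proposition}

\begin{proof}
For $c\in C$ we have $P_0\cdot c=P_0(c)P_0$. This proves the first claim, and the second claim for $r\in R_0$.

Suppose that $r\in R_\ell$ with $\ell\ge1$, and that $P_0\cdot r=0$. Write $r=r'+\sum_{|W|=\ell}x_W(b_W)$ with $r'\in R_{\ell-1}$. Let $\pi$ be a reduced path of length $\ell$ and type $W$ from $P_0$ to a vertex $Q$. Since $T$ is a tree, $\pi$ is the only path of length at most $\ell$ from $P_0$ to $Q$. By \eqref{eq:act}, the coefficient of $Q$ in $P_0\cdot r$ is therefore a nonzero multiple of $\pi(b_W)$. So $\pi(b_W)=0$ for all such $\pi$.

Since $D_W$ is free and $P_0$ is injective, $D_W$ embeds in $\Omega\otimes_CD_W$. By Lemma~\ref{lem:filt}(iii), the number of characters of this $\Omega$-algebra equals its dimension, so the characters separate its elements. Hence $b_W$ is zero in $D_W$ for every $W$, and $r\in R_{\ell-1}$. By induction $r=0$.
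\end{proof}

\subsection{Simplicity}
From now on we regard $C$ as a subalgebra of $R$.

\begin{lemma}\label{lem:meet}
Every nonzero ideal $J$ of $R$ has nonzero intersection with $C$.
\end{lemma}

\begin{proof}
Let $0\ne r\in J$. By Proposition~\ref{prop:faith} and Lemma~\ref{lem:mod}, the vectors $P_0\cdot rr'$ with $r'\in R$ span $V_T$ over $\Omega$. After replacing $r$ by some $rr'$, we may assume that the coefficient $\alpha$ of $P_0$ in $P_0\cdot r$ is nonzero. Choose $\ell$ with $r\in R_\ell$.

View $C$-bimodules as modules over $C\otimes_KC$, and let $\mu:C\otimes_KC\to C$ be the multiplication. For a nonempty word $W$, let $\mathfrak a_W$ be the kernel of the ring homomorphism $C\otimes_KC\to D_W$. We claim that $\mu(\mathfrak a_W)\ne0$. If not, then $P_0\mu$ factors through the subring $(C\otimes_KC)/\mathfrak a_W$ of $D_W$. By Lemma~\ref{lem:filt}(ii), $D_W$ is integral over this subring, so $P_0\mu$ extends to a homomorphism $D_W\to\Omega$. This is a nonempty reduced path from $P_0$ to $P_0$, contrary to Proposition~\ref{prop:tree}.

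Choose $t_W\in\mathfrak a_W$ with $\mu(t_W)\ne0$, and let $t=\sum_ic_i\otimes c_i'$ be the product of the $t_W$ over all $W$ with $1\le|W|\le\ell$. Then $\mu(t)\ne0$, because $C$ is a domain. By Lemma~\ref{lem:filt}(i), $t$ annihilates $R_\ell/C$. Thus $c=\sum_ic_irc_i'$ lies in $J\cap C$. The coefficient of $P_0$ in $P_0\cdot c$ is $P_0(\mu(t))\,\alpha\ne0$, so $c\ne0$.
\end{proof}

\begin{proposition}\label{prop:simple}
The algebra $R$ is simple.
\end{proposition}

\begin{proof}
Let $J$ be a nonzero ideal. Then $I=J\cap C$ is nonzero by Lemma~\ref{lem:meet}. For $c\in I$ and $b\in B$, relations (R1) and (R2) give
\[
\lambda_\eb\big(\sigma_\ep(c)b\big)=\sum_ix_\eb(bz^i)\,c\,x_\ep(p_{\ep,i})\in J\cap C=I .
\]
By Lemma~\ref{lem:dual}(i) it follows that
\begin{equation}\label{eq:inv}
\sigma_\ep(c)=\sum_{i<d_\eb}z^i\,\sigma_\eb(c_i),\qquad\text{where } c_i=\lambda_\eb\big(\sigma_\ep(c)\,p_{\eb,i}\big)\in I .
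\end{equation}
So if $I$ vanishes at the range of an edge of $\Gamma$, then it vanishes at the source. The zero set $\mathcal Z$ of $I$ is therefore a union of components of $\Gamma$.

Put $a=P_0(s)$. The closed set $\mathcal Z_a$ does not contain $P_0(g)$, since $P_0$ is injective and $I\ne0$. By Lemma~\ref{lem:dense} it is empty. By the Nullstellensatz, $I$ generates the unit ideal of $C\otimes_{K[s]}\Omega$. As $a$ is transcendental over $K$, it follows that $I$ generates the unit ideal of $C\otimes_{K[s]}K(s)$. Hence $I\cap K[s]=\varphi K[s]$ for some nonzero polynomial $\varphi$.

Now apply \eqref{eq:inv} with $c=\varphi$ and $\ep=e$. Since $\lambda_{\bar e}(K[z])\subseteq K[s]$, all the $c_i$ lie in $\varphi K[s]$. Therefore $\varphi(z^n+z)$ divides $\varphi(z^m+z)$ in $K[z]$. Comparing degrees gives $n\deg\varphi\le m\deg\varphi$. So $\varphi$ is a nonzero constant, and $J=R$.
\end{proof}

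\subsection{The module type}
We use the following special case of Bergman's results on coproducts.

\begin{theorem}[{\cite[Corollaries 2.5 and 2.8]{B1}}]\label{thm:berg}
Let $\Lambda_0$ be a finite product of fields, and let $\Lambda_1,\Lambda_2$ be semisimple artinian rings containing $\Lambda_0$ as a unital subring. Then the coproduct $\Lambda$ of $\Lambda_1$ and $\Lambda_2$ over $\Lambda_0$ is right hereditary, and $\V(\Lambda)$ is the pushout of the diagram $\V(\Lambda_1)\leftarrow\V(\Lambda_0)\to\V(\Lambda_2)$.
\end{theorem}

\begin{proposition}\label{prop:S}
There is a homomorphism from $R$ to a right hereditary $K$-algebra $S$ such that $\V(S)=\langle\, a\mid ma=na\,\rangle$, where $a=[S]$.
\end{proposition}

\begin{proof}
Let $\tilde C$ and $\tilde B$ be the fields of fractions of $C$ and $B$. Each $\sigma_\ep$ makes $\tilde B$ an extension of $\tilde C$ with basis $1,\dots,z^{d_\ep-1}$. The map $\lambda_\ep$ extends to a $\tilde C$-linear map $\tilde B\to\tilde C$, and Lemma~\ref{lem:dual}(i) remains valid. Let $\theta=\sigma_{\bar f}^{-1}\sigma_f$, an automorphism of $\tilde C$. Let $D$ be the division ring of fractions of the skew Laurent polynomial ring $\tilde C[t^{\pm1}]$ in which $ct=t\theta(c)$.

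Write $\otimes_\ep$ for the tensor product over $\tilde C$ formed with $\sigma_\ep$. The field $\tilde B$ acts on the left on the right $D$-spaces $\tilde B\otimes_eD\cong D^m$ and $\tilde B\otimes_{\bar e}D\cong D^n$. This gives a block diagonal embedding of $\Lambda_0=\tilde B\times\tilde B$ in $\Lambda_1=M_{m+n}(D)$. We also embed $\Lambda_0$ diagonally in $\Lambda_2=M_2(\tilde B)$.

The coproduct $\Lambda$ contains the matrix units of $\Lambda_1$, so $\Lambda=M_{m+n}(S)$ for a $K$-algebra $S$ which receives a homomorphism from $D$. By Theorem~\ref{thm:berg} and Morita invariance, $S$ is right hereditary and
\[
\V(S)=\langle\, a,b\mid ma=b,\ na=b\,\rangle=\langle\, a\mid ma=na\,\rangle,\qquad a=[S].
\]

The two off-diagonal matrix units of $\Lambda_2$ intertwine the two copies of $\tilde B$. They therefore define an isomorphism of $(\tilde B,S)$-bimodules
\[
\Theta:\tilde B\otimes_{\bar e}S\longrightarrow\tilde B\otimes_eS
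\]
and its inverse. For $b\in B$ define the following elements of $S$:
\begin{align*}
x_e(b)&=(\lambda_e\otimes1)\,\Theta(b\otimes1), & x_f(b)&=\sigma_f^{-1}(b)\,t,\\
x_{\bar e}(b)&=(\lambda_{\bar e}\otimes1)\,\Theta^{-1}(b\otimes1), & x_{\bar f}(b)&=\sigma_{\bar f}^{-1}(b)\,t^{-1}.
\end{align*}
For $f$ and $\bar f$, relations (R1) and (R2) follow at once from $ct=t\theta(c)$. For $e$ and $\bar e$, relation (R1) holds because $\Theta$ is a bimodule map. By Lemma~\ref{lem:dual}(i),
\[
\Theta(1\otimes1)=\sum_{i<m}z^i\otimes x_e(p_{e,i}).
\]
Applying $\Theta^{-1}$, multiplying by $b$, and then applying $\lambda_{\bar e}\otimes1$ yields (R2) for $\ep=e$. The case $\ep=\bar e$ is symmetric. We thus obtain a homomorphism $R\to S$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $K$ be a field, let $2\le m<n$, and let $R=R_K(m,n)$.
\begin{enumerate}[\upshape(i)]
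\item $R$ is a finitely presented simple $K$-algebra with centre $K$.
\item $R$ is a domain.
\item $R$ has type $(m,n-m)$. More precisely, $[R]$ generates a retract of $\V(R)$ isomorphic to $\langle\, a\mid ma=na\,\rangle$.
\item The ring $M_k(R)$ is directly finite if and only if $k<m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Finite presentation and simplicity are Lemma~\ref{lem:fp} and Proposition~\ref{prop:simple}. The centre $K'$ of $R$ is a field, and $R\otimes_KK'=R_{K'}(m,n)$ is again simple. Its centre $K'\otimes_KK'$ is therefore a field, which forces $K'=K$.

(ii) Since $R$ is simple, it embeds in the algebra $S$ of Proposition~\ref{prop:S}. Let $0\ne r\in S$, and let $N$ be its right annihilator. As $S$ is right hereditary, $S\cong rS\oplus N$. Since $m\ge2$, the element $a$ is not a sum of two nonzero elements of $\V(S)$. Hence $N=0$, and $S$ is a domain.

(iii) By Lemma~\ref{lem:fp}, there is a homomorphism $\langle\, a\mid ma=na\,\rangle\to\V(R)$ with $a\mapsto[R]$. Its composite with $\V(R)\to\V(S)$ is the identity. In particular \eqref{eq:type} holds.

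(iv) For $k<m$, the equation $ka+b=ka$ in $\V(S)$ implies $b=0$. So $M_k(S)$ is directly finite, and so is its subring $M_k(R)$. For $k\ge m$ we have $R^k\cong R^k\oplus R^{n-m}$, so $M_k(R)$ is not directly finite.
\end{proof}

\section{Irreducible representations of Leavitt algebras}\label{sec:irr}

\subsection{Finitely generated maximal ideals}
The entries of the matrices $X$ and $Y$ of Lemma~\ref{lem:fp} need not generate $R$. However, $X$ has a redundant column, and we can use that column to store the missing generators.

\begin{lemma}\label{lem:store}
Let $R$ be a finitely generated $K$-algebra, and let $X$ be an invertible $m\times n$ matrix over $R$. Suppose that the entries of one column of $X$ lie in the subalgebra generated by the entries of the other columns. Then there is a surjective homomorphism $L_K(m,n)\to R$.
\end{lemma}

\begin{proof}
Let $Y=X^{-1}$, and let the distinguished column have index $j$. Choose generators $r_1,\dots,r_N$ of $R$ with $N\ge m$ and $N\equiv m\pmod{n-m}$. A suitable product of block matrices $\operatorname{diag}(X,I)$ is an invertible $m\times N$ matrix $\Phi$. The entries of $\Phi$ and $\Phi^{-1}$ lie in the subalgebra generated by the entries of $X$ and $Y$.

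Since $n-1\ge m$, there is a column $v\in R^n$ whose $j$-th entry is $0$ and whose other entries include the $m$ entries of $\Phi\,(r_1,\dots,r_N)^T$. Let $N_v$ be the $n\times n$ matrix with $j$-th column $v$ and all other columns zero. Then $N_v^2=0$, so the matrices
\[
X'=X(I+N_v),\qquad Y'=(I-N_v)Y
\]
are mutually inverse. They define a homomorphism $L_K(m,n)\to R$. Let $R'$ be its image.

The matrices $X'$ and $X$ agree outside column $j$, so by hypothesis $X$ has entries in $R'$. The same then holds for $I-N_v=Y'X$, hence for $v$, and hence for $Y=(I+N_v)Y'$. Consequently $\Phi^{-1}$ has entries in $R'$, and so all the $r_i$ lie in $R'$.
\end{proof}

\begin{theorem}\label{thm:quot}
For every field $K$ and all $2\le m<n$, the Leavitt algebra $L_K(m,n)$ has a maximal ideal $\mathfrak m$, finitely generated as a two-sided ideal, such that $L_K(m,n)/\mathfrak m\cong R_K(m,n)$. In particular the quotient is a domain of the same type as $L_K(m,n)$.
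\end{theorem}

\begin{proof}
Consider the matrix $X$ of Lemma~\ref{lem:fp}, which has at least three columns. Column $1$ consists of $x_e(z),\dots,x_e(z^m)$. The first of these elements occurs in column $0$, because $m\ge2$, and the others occur in column $2$. So Lemma~\ref{lem:store} gives a surjection $L_K(m,n)\to R_K(m,n)$. Its kernel $\mathfrak m$ is maximal by Theorem~\ref{thm:main}. It is finitely generated because $L_K(m,n)$ is finitely generated and $R_K(m,n)$ is finitely presented.
\end{proof}

\subsection{Simple modules not given by representation graphs}
Let $F$ be a representation graph for $L_K(m,n)$ in the sense of \cite{HPS}. We need only the following properties of the module $V_F$, which are immediate from its definition. It has a basis on which each $x_{ij}$ acts as a partial bijection, sending the vectors outside its domain to $0$, and $y_{ji}$ acts as the inverse partial bijection. For each $i$, the domains of $x_{i1},\dots,x_{in}$ partition the basis. For each $j$, so do the ranges of $x_{1j},\dots,x_{mj}$.

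\begin{theorem}\label{thm:irr}
Let $\mathfrak m$ be as in Theorem~\ref{thm:quot}.
\begin{enumerate}[\upshape(i)]
\item Every simple $R_K(m,n)$-module is a simple $L_K(m,n)$-module with annihilator $\mathfrak m$. It is not isomorphic to $V_F$ for any representation graph $F$.
\item Suppose that $K$ is algebraically closed and carries a nontrivial absolute value which is trivial on the prime field, and take $\Omega=K$. Then the modules $V_T$, where $T$ runs over the components of large vertices of $\Gamma$, are pairwise non-isomorphic simple $L_K(m,n)$-modules of this kind.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first sentence follows from Theorem~\ref{thm:quot}. Suppose that $V_F$ has annihilator $\mathfrak m$. The elements $x_{ij}y_{ji}$ and $y_{ji}x_{ij}$ act on $V_F$ as idempotents, and $L_K(m,n)/\mathfrak m$ is a domain. So each of them acts as $0$ or as $1$. Hence each $x_{ij}$ acts as zero or as a permutation of the whole basis. By the partition properties, exactly one entry in each row and exactly one entry in each column of $(x_{ij})$ acts nontrivially. This forces $m=n$, a contradiction.

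(ii) The modules are simple by Lemma~\ref{lem:mod}. The characters of $C$ which occur in $V_T$ are the vertices of $T$, so $V_T$ determines $T$.
\end{proof}

An absolute value as in (ii) exists whenever $K$ is not algebraic over its prime field. Since each component is countable, for $K=\mathbb C$ we obtain a continuum of irreducible representations with the same finitely generated annihilator.

\subsection{Finitely presented simple modules}
Theorem~\ref{thm:quot} has no one-sided analogue. In the proof below we use the fact that an $L_K(m,n)$-module structure on a vector space $M$ is the same thing as a linear isomorphism $M^m\to M^n$. The isomorphism is right multiplication of rows by $\mathbf x=(x_{ij})$, and its inverse is right multiplication by $\mathbf y=(y_{ji})$.

\begin{theorem}\label{thm:nofp}
For $2\le m<n$, the algebra $L=L_K(m,n)$ has no finitely presented simple module. Equivalently, no maximal right ideal of $L$ is finitely generated.
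\end{theorem}

\begin{proof}
Suppose that $I$ is a finitely generated maximal right ideal. Put $M=L/I$ and $\xi=1+I$. Choose $\ell$ such that $I$ is generated by linear combinations of words of length at most $\ell$ in the $x_{ij}$ and $y_{ji}$. Let $M_0$ be the finite-dimensional span of the vectors $\xi\omega$, where $\omega$ runs over all words of length at most $\ell$. Put
\[
U=\{v\in M_0^m\mid v\mathbf x\in M_0^n\},\qquad U'=U\mathbf x\subseteq M_0^n .
\]
Since $\dim U'\le m\dim M_0<n\dim M_0$, there is a row $v'\in M_0^n\setminus U'$.

Let $N=M_0\oplus N_1$, where $N_1$ is a vector space of countably infinite dimension, and let $v$ be any nonzero row in $N_1^m$. Extend the isomorphism $\mathbf x:U\to U'$ to an isomorphism $U\oplus Kv\to U'\oplus Kv'$ by $v\mapsto v'$. Both of these subspaces have countably infinite codimension, so the map extends further to an isomorphism $N^m\to N^n$. This makes $N$ an $L$-module.

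Let $\omega$ be a word of length less than $\ell$. A row of length $m$ with one entry $\xi\omega$ and all other entries zero lies in $U$, and such a row of length $n$ lies in $U'$. So each generator acts on $\xi\omega$ in the same way in $M$ and in $N$. By induction, $\xi\omega$ is the same vector of $M_0$ in both modules for every word of length at most $\ell$. It follows that $\xi I=0$ in $N$, and there is a homomorphism $\psi:M\to N$ which is the identity on $M_0$. Since $M$ is simple, $\psi$ is injective.

The map $\psi$ sends the row $v'\mathbf y\in M^m$ to $v$. Hence an entry of $v'\mathbf y$ is zero exactly when the corresponding entry of $v$ is zero. But $v'\mathbf y$ does not depend on $v$, and since $m\ge2$ we may choose $v$ with first entry zero and also with first entry nonzero. This is a contradiction.
\end{proof}

The same holds for left modules, by the anti-automorphism which interchanges $x_{ij}$ and $y_{ji}$.

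Besides being finitely presented and simple, $L_K(1,n)$ is hereditary and all its finitely generated projective modules are free \cite{B2}. We have determined only a retract of $\V(R_K(m,n))$, and we make no claim about the global dimension of $R_K(m,n)$. The following question therefore remains.

\begin{question}
Let $2\le m<n$. Is there a finitely presented simple algebra of type $(m,n-m)$ which is hereditary and over which every finitely generated projective module is free?
\end{question}

\end{document}
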